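# A short proof of the enumeration of (3+1)-avoiding permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atkinson, Sagan and Vatter determined the structure and the generating function of the permutations avoiding 2341 and 4123. We give a short elementary proof. A breadth-first search cuts a permutation into decreasing layers, and we record how often consecutive layers alternate. The resulting compositions obey one local rule, so a single linear equation counts them. The only outside result used is that the Catalan numbers count the 123-avoiding permutations.

## 1. Introduction

Let $\mathcal C=\operatorname{Av}(2341,4123)$ be the class of permutations whose posets are $(\mathbf3+\mathbf1)$-free. Throughout, $t=x/(1-x)$.

**Theorem 1** (Atkinson, Sagan and Vatter [1, Theorem 5.2]). *The generating function of $\mathcal C$ is $1/(1-g)$, where*

$$
g=\frac{1-2x-\sqrt{1-4x}}{2x}-t^2+t^7+\frac{2t^5(2-t+t^3)}{(1-t)(1-2t+t^3-t^4)}.
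$$

Section 4 converts this expression to the form printed in [1].

**Previous proofs.** The proof in [1] uses the substitution decomposition and Atkinson's description of $\operatorname{Av}(123,3412)$. It analyses a $5\times5$ grid around a copy of 3412. It then describes the simple 3412-avoiders in $\mathcal C$ by inflection points, four kinds of overlapping tiles and five conditions on cells, and counts them with three double binomial sums. The only other proof I know is computer-generated: Combinatorial Exploration [2] finds specifications for all classes avoiding two patterns of length four.

**What is new.** The proof below uses none of this machinery, and every calculation can be done by hand. It also makes the structural characterization of [1] explicit, as a parametrization by compositions.

A nonempty permutation is *indecomposable* if no proper nonempty prefix consists of its smallest values. In this paper, an *inflation* replaces each entry by a nonempty **decreasing** block of consecutive positions and values.

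A composition $c=(c_1,\dots,c_k)$, with sum $|c|$, is *admissible* if

$$
c_i\ge3\ \Longrightarrow\ c_{i+1}=1\qquad(1\le i<k).
$$

It is *good* if, in addition, $k\ge3$ and $c_1,c_2$ are odd. Section 3 associates with each good $c$ a permutation $\sigma_c$ of length $1+|c|$.

**Theorem 2.** *The indecomposable members of $\mathcal C$ form four disjoint families:*

1. *the indecomposable 123-avoiding permutations;*
2. *the inflations of $5274163$;*
3. *the inflations of $\sigma_c$, where $c$ is good and not of the form $(1,m,1)$;*
4. *the inverses of the permutations in family 3.*

Sections 2–4 prove both theorems. Section 5, which is not needed for them, recovers the classification and enumeration of simple permutations from [1].

**Credit.** The exceptional permutation 5274163 and the role of decreasing inflations were found in [1]. Lemma 6 is the analogue, for our layers, of Theorem 3.4(d) there. Staircase decompositions come from the study of 321-avoiding permutations [3, 4]. The idea that breadth-first layers are cliques appears in Hempel and Kratsch's work on claw-free asteroidal-triple-free graphs [5]. No result of these papers is assumed.

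**Conventions.** We view entries as points $(i,\pi(i))$. Write $p\prec q$ if $q$ is northeast of $p$. For sets, $A\prec B$ means that this holds for all pairs. Two entries are *inverted* if they are incomparable under $\prec$. A *chain* always means three entries $p\prec q\prec r$. Thus:

> $\pi\in\mathcal C$ if and only if no entry is inverted with all three entries of a chain.

The class is closed under inverses and direct sums. It is also closed under inflation, because neither forbidden pattern has neighbouring entries $j+1,j$.

## 2. Layers

Let $a$ be the first entry of $\pi$ and $b$ its lowest entry. Call $\pi$ *upright* if some entry to the left of $b$ is higher than $a$. In that case let $u$ be the first such entry.

**Lemma 3.** *If $\pi$ is indecomposable and does not begin with its maximum, then $\pi$ or $\pi^{-1}$ is upright.*

*Proof.* Let $X$ be the set of entries weakly left of $b$, and $Y$ the set of entries weakly below $a$. Then $\pi$ is upright exactly when $X\not\subseteq Y$, and $\pi^{-1}$ is upright exactly when $Y\not\subseteq X$. If $X=Y$, indecomposability forces this set to be all of $\pi$, so $a$ is the maximum. ∎

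Let $\pi$ be upright and indecomposable. Let $U_0$ be the set of entries before $u$, and for $i\ge1$ put

$$
U_i=\begin{cases}
\{\text{entries weakly below the highest entry of }U_{i-1}\},&i\text{ odd},\\
\{\text{entries weakly left of the rightmost entry of }U_{i-1}\},&i\text{ even}.
\end{cases}
$$

These sets are alternately prefixes and sets of smallest values. By indecomposability they grow strictly until some $U_k$ is all of $\pi$. The *layers* are $L_0=U_0$ and $L_i=U_i\setminus U_{i-1}$ for $1\le i\le k$. They are arranged as follows:

$$
\begin{array}{cccc}
 & & L_4&\cdots\\
 & L_2&L_3& \\
L_0&L_1& &
\end{array}
$$

More precisely:

- **(S1)** $L_{i-1}$ lies left of $L_i$ for odd $i$, and below $L_i$ for even $i$.
- **(S2)** $L_i\prec L_j$ whenever $j\ge i+2$.
- **(S3)** The highest (for odd $i$) or rightmost (for even $i$) entry of $L_{i-1}\cup L_i$ belongs to $L_{i-1}$. Call it $\ell_{i-1}$.

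Properties (S1) and (S3) are immediate. For (S2), both $U_{j-2}$ and $U_{j-1}$ contain $L_i$ and miss $L_j$. One of them is a prefix and the other is a set of smallest values.

By (S1) and (S3), $\ell_{i-1}$ is inverted with every entry of $L_i$. Also $b\in L_1$ and $u\in L_2$, so $k\ge2$, and $u$ is northwest of all of $L_1$.

**Lemma 4.** *Let $\pi\in\mathcal C$ be upright and indecomposable. Every layer other than $L_1$ is decreasing. If $k\ge3$, so is $L_1$.*

*Proof.* Suppose that $p\prec q$ in $L_i$. Each case contradicts $\pi\in\mathcal C$.

- If $i=0$, then $b$ is inverted with the chain $p\prec q\prec u$.
- If $i\ge2$, then $\ell_{i-1}$ is inverted with the chain $\ell_{i-2}\prec p\prec q$.
- If $i=1$ and $k\ge3$, take $r\in L_3$. Since $L_2$ is decreasing, $u=\ell_2$. Hence $u$ is inverted with the chain $p\prec q\prec r$. ∎

**Lemma 5.** *Let $\pi\in\mathcal C$ be upright and indecomposable. If $k=2$ and $\pi$ contains 123, then $\pi$ is an inflation of $5274163$.*

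*Proof.* The entry $a$ is northwest of the rest of $L_0\cup L_1$, and $u$ is northwest of the rest of $L_1\cup L_2$. So neither union contains a chain. As $L_0$ and $L_2$ are decreasing, every chain $p\prec q\prec r$ has $p\in L_0$, $q\in L_1$ and $r\in L_2$.

Given such a chain, cut $L_1$ by the horizontal line through $p$ and the vertical line through $r$. The southeast part is empty, since $\pi$ avoids 2341. Call the northwest, southwest and northeast parts $M$, $B$ and $Z$. They contain, respectively, $q$, $b$ and the last entry $\ell_1$ of $\pi$.

Since $p\prec M\cup Z$ and $M\cup B\prec r$, both $M\cup Z$ and $M\cup B$ are decreasing. Thus $M$ is northwest of $B\cup Z$, while $B\prec Z$. In particular, $B$ and $Z$ are the sets of lower and upper members of increasing pairs in $L_1$. So the three parts do not depend on the chosen chain.

Let $m$ be the first entry of $M$, and put

$$
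P=\{p'\in L_0:p'\prec m\},\qquad R=\{r'\in L_2:m\prec r'\}.
$$

Then $p\in P$, $a\notin P$, $r\in R$ and $u\notin R$. Using the chains $p'\prec m\prec r'$, we see that $P$ lies between $B$ and $Z$ in value, and $R$ lies between them in position. The rest of $L_0$ is above $L_1$, and the rest of $L_2$ is left of $L_1$. Hence the nonempty decreasing sets

$$
L_0\setminus P,\quad P,\quad L_2\setminus R,\quad M,\quad B,\quad R,\quad Z
$$

occur in this order and are the blocks of an inflation of 5274163. ∎

## 3. Staircases and compositions

A *staircase* is a permutation together with a partition into nonempty decreasing *cells* $L_0,\dots,L_k$ satisfying (S1)–(S3).

For $1\le i\le k$, read $L_{i-1}\cup L_i$ from top to bottom if $i$ is odd, and from right to left if $i$ is even. Recording the cell of each entry gives a word $w_i$ in the letters $i-1$ and $i$. By (S3), it begins with $i-1$.

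Properties (S1) and (S2) say that the columns $L_0,\ L_1\cup L_2,\dots$ occur from left to right, and the rows $L_0\cup L_1,\ L_2\cup L_3,\dots$ from bottom to top. The words give the order within each column and row. So a staircase amounts to a choice of positive cell sizes and of words $w_i$, beginning with $i-1$, that have the corresponding letter counts.

The *type* of the staircase is $c=(c_1,\dots,c_k)$, where $c_i$ is the number of changes of letter in $w_i$. Thus $w_i$ has $c_i+1$ runs of equal letters.

Say that a neighbouring cell *splits* $L_i$ if the letter $i$ has more than one run in their common word. Then $L_{i-1}$ splits $L_i$ exactly when $c_i\ge3$, and $L_{i+1}$ splits $L_i$ exactly when $c_{i+1}\ge2$. So **the type is admissible exactly when no cell is split by both neighbours**.

**Lemma 6.** *A staircase lies in $\mathcal C$ if and only if its type is admissible.*

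*Proof.* Suppose that $v\in L_i$ is inverted with a chain. By (S2), the chain lies in $L_{i-1}\cup L_i\cup L_{i+1}$, so it has one entry in each of these cells. Let $q$ be its entry in $L_i$. Each of its other two entries is comparable with $q$ but inverted with $v$, and so by (S1) lies between them in the relevant word. Thus both neighbours split $L_i$.

Conversely, suppose that both neighbours split $L_i$. Take the two end entries of $L_i$ and, from each neighbour, an entry separating them. These four entries form 4123 if $i$ is even, and 2341 if $i$ is odd. ∎

**Lemma 7.** *Let $c$ be nonempty and admissible. The staircases of type $c$ are the inflations of a single staircase $\sigma_c$ of length $1+|c|$, each arising once. Their generating function is therefore $t^{1+|c|}$.*

*Proof.* Cut each cell wherever a word passes from one run of its letter to the next. The word $w_i$ makes $c_i-1$ cuts in total, and no cell is cut by two words. This produces

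$$
(k+1)+\sum_{i=1}^k(c_i-1)=1+|c|
$$

blocks. Every run of every word is either a block or a whole cell. Hence, for fixed $c$, the block sizes determine the words and can be arbitrary positive integers. Taking all sizes equal to 1 defines $\sigma_c$, and the other choices give its inflations. ∎

For example, $\sigma_{(1,1,1)}=2413$ and $\sigma_{(1,1,2)}=25314$. The permutation $\sigma_{(3,1,1)}=426315$ has cells $42,\ 31,\ 6,\ 5$ and words $0101,\ 112,\ 23$.

**Lemma 8.** *The staircases of good type are exactly the upright indecomposable members of $\mathcal C$ with $k\ge3$, partitioned into their layers. In particular, distinct staircases of good type are distinct permutations. None has an upright inverse.*

*Proof.* By Lemmas 4 and 6, the layers of such a member of $\mathcal C$ form a staircase of admissible type. The word $w_1$ ends at $b\in L_1$, and $w_2$ ends at $u\in L_2$. So $c_1$ and $c_2$ are odd.

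Conversely, a staircase of good type lies in $\mathcal C$ by Lemma 6. It is indecomposable, because the inversions within cells and those involving the $\ell_i$ connect all its entries. As $c_1$ and $c_2$ are odd, $b$ lies in $L_1$ and the entry immediately after $L_0$ lies in $L_2$. So the permutation is upright, with $U_0=L_0$. Properties (S1)–(S3) then give $U_i=L_0\cup\dots\cup L_i$ by induction.

Finally, the entries weakly below $a$ form $L_0\cup L_1$, and $b$ is the rightmost of them. So the inverse is not upright. ∎

## 4. Proofs of the theorems

**Proof of Theorem 2.** We first determine which staircases of good type avoid 123. If $k\ge4$, then $L_0\prec L_2\prec L_4$ gives a chain. If $k=3$, a chain must contain an increasing pair in $L_0\cup L_1$ or in $L_2\cup L_3$. Any such pair extends to a chain, using $L_3$ or $L_0$ respectively. These pairs exist exactly when $c_1>1$ or $c_3>1$. So the good types that avoid 123 are $(1,m,1)$ with $m$ odd.

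The only chain in 5274163 is 246, and every other entry is comparable with 2 or 6. Its inflations therefore lie in $\mathcal C$. They are indecomposable because their maximum precedes their minimum. They are upright, and they are closed under inverses because 5274163 is an involution.

Together with Lemmas 7 and 8, this shows that all four families consist of indecomposable members of $\mathcal C$. Only family 1 avoids 123. In family 2 both $\pi$ and $\pi^{-1}$ are upright, in family 3 only $\pi$ is, and in family 4 only $\pi^{-1}$ is. So the families are disjoint.

Now let $\pi\in\mathcal C$ be indecomposable and contain 123. It avoids 4123, so it does not begin with its maximum. By Lemma 3 we may assume, after taking the inverse if necessary, that it is upright. If $k=2$, Lemma 5 puts it in family 2. If $k\ge3$, Lemmas 7 and 8 put it in family 3. ∎

**Proof of Theorem 1.** The members of $\mathcal C$ are, uniquely, the direct sums of its indecomposable members. So it suffices to show that $g$ counts the four families.

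The nonempty 123-avoiders have the Catalan generating function $(1-2x-\sqrt{1-4x})/(2x)$; see [6]. The decomposable ones are the sums of two nonempty decreasing permutations, so we subtract $t^2$ to count family 1.

Family 2 contributes $t^7$. Indeed, no neighbouring entries of 5274163 differ by one, so an inflation determines its blocks.

Let $A=\sum t^{|c|}$, summed over all admissible compositions, including the empty one. A first part 1 or 2 imposes no condition. A larger first part either ends the composition or is followed by 1. Hence

$$
A=1+(t+t^2)A+\frac{t^3}{1-t}(1+tA),
$$

which gives

$$
A=\frac{1-t+t^3}{D},\qquad D=1-2t+t^3-t^4.
$$

A good composition is either $(\text{odd},1)$ followed by a nonempty admissible composition, or $(1,\text{odd}\ge3,1)$ followed by any admissible composition. Thus

$$
\sum_{c\text{ good}}t^{1+|c|}
=\frac{t^3(A-1)+t^6A}{1-t^2}
=\frac{t^4+t^6+t^9}{(1-t^2)D}.\tag{1}
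$$

The types $(1,m,1)$ contribute $t^4/(1-t^2)$. By Lemmas 7 and 8, each of families 3 and 4 therefore has generating function

$$
\frac{t^4+t^6+t^9-t^4D}{(1-t^2)D}=\frac{t^5(2-t+t^3)}{(1-t)D}.
$$

Adding the four contributions gives $g$. ∎

**The form printed in [1].** Put $Q=(1-x)^4D=1-6x+12x^2-9x^3+x^4$. Substituting $t=x/(1-x)$ gives

$$
g=\frac{1-2x-\sqrt{1-4x}}{2x}-\frac{x^2N}{(1-x)^7(1-2x)Q},
$$

where

$$
\begin{aligned}
N={}&\big((1-x)^5-x^5\big)(1-2x)Q-2x^3(1-x)^4(2-7x+8x^2-2x^3)\\
={}&1-13x+74x^2-247x^3+539x^4-805x^5\\
&+834x^6-595x^7+283x^8-80x^9+8x^{10}.
\end{aligned}
$$

This is exactly the formula of [1]. The coefficients of $1/(1-g)$ begin $1,1,2,6,22,87,348,1374$ (OEIS A165531).

**Growth rate.** For $|x|\le1/4$ we have $|t|\le1/3$, so $(1-t)D\ne0$. Hence $g$ converges at $1/4$, with value $1-\frac19+\frac1{2187}+\frac{46}{783}<1$. So the series $1/(1-g)$ also converges there. Since $\mathcal C\supseteq\operatorname{Av}(123)$, the growth rate of $\mathcal C$ is 4.

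## 5. The simple permutations

An *interval* is a set of entries consecutive in both position and value. A permutation is *simple* if it has no proper interval with more than one entry. The next result recovers Proposition 2.1 and Theorem 4.2 of [1], and lists explicitly the permutations characterized in its Theorem 3.4.

**Corollary 9.** *The simple permutations of length at least 4 in $\operatorname{Av}(2341,4123,3412)$ are exactly the $\sigma_c$ and $\sigma_c^{-1}$ with $c$ good. These are all distinct, and their generating function is*

$$
\frac{2(x^4+x^6+x^9)}{(1-x^2)(1-2x+x^3-x^4)}.
$$

*Any simple member of $\mathcal C$ containing both 123 and 3412 equals $5274163$.*

*Proof.* *Staircases avoid 3412.* Suppose that $p\prec p'$ and $q\prec q'$, with each of $p,p'$ inverted with each of $q,q'$. Cell indices strictly increase along $\prec$ and differ by at most one across an inversion. Hence $p,q\in L_{i-1}$ and $p',q'\in L_i$ for some $i$. In the coordinate recorded by $w_i$, we then have $p<p'<q<q'<p$, which is impossible.

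*For good $c$, the permutation $\sigma_c$ is simple.* Suppose first that an interval $I$ contains a pair $p\prec q$. The entries outside $I$ divide into a set $E$ inverted with all of $I$ and a set $F$ comparable with all of $I$. An entry of $F$ forms a chain with $p$ and $q$, so it is not inverted with any entry of $E$. Since inversions connect all entries, $F$ is empty. By (S2) and $k\ge3$, comparabilities also connect all entries, so $E$ is empty too.

A proper interval with more than one entry is therefore decreasing, and contains an interval consisting of two inverted entries. If these lie in one cell, they are different blocks, so an entry of a neighbouring cell separates them. Otherwise they lie in $L_{i-1}$ and $L_i$ for some $i$. Then $\ell_{i-2}$ (if $i\ge2$) or $u$ (if $i=1$) is inverted with exactly one of them. Both cases contradict their being an interval.

*There are no others.* A simple $\pi\in\mathcal C$ of length at least 4 is indecomposable, does not begin with its maximum, and does not end with its minimum. By Lemma 3 we may assume it is upright. If $k\ge3$, it is an inflation of some $\sigma_c$ with $c$ good, and so equals $\sigma_c$. If $k=2$, then $a$, $u$, $b$ and the last entry form 3412. If this $\pi$ also contains 123, it equals 5274163 by Lemma 5.

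Distinctness follows from Lemma 8. The generating function is twice (1), with $x$ in place of $t$. ∎
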